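\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{The Mackey--Gleason theorem for unbounded measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be a von Neumann algebra with no direct summand of type I. We prove that every finitely additive measure on the projections of $\cM$ with values in $[0,\infty]$ is the restriction of a weight. Neither continuity nor semifiniteness is assumed. We also determine all von Neumann algebras on which every finitely additive measure, every semifinite finitely additive measure, or every semifinite completely additive measure extends to a weight. This solves the extension problem for unbounded measures studied by Lugovaya and Sherstnev. The proof rests on a description of the hereditary sets of projections that are closed under orthogonal sums, and on a theorem that glues linear maps defined on a non-directed family of reduced algebras.
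\end{abstract}

\maketitle

\section{Introduction}

Let $\cM$ be a von Neumann algebra and let $\cP(\cM)$ be its lattice of projections. By a \emph{measure} on $\cP(\cM)$ we mean a function $m:\cP(\cM)\to[0,\infty]$ such that $m(0)=0$ and
$$m(p+q)=m(p)+m(q)\quad\text{whenever } pq=0 .$$
A measure is \emph{completely additive} if it is additive on arbitrary orthogonal families. It is \emph{semifinite} if there is a net of projections $p_\alpha\uparrow\one$ with $m(p_\alpha)<\infty$. The corresponding notion of integral is that of a \emph{weight}, an additive and positively homogeneous function $\varphi:\cM_+\to[0,\infty]$. Every weight restricts to a measure. The passage in the opposite direction is the noncommutative counterpart of the construction of the Lebesgue integral.

For bounded measures this is the Mackey--Gleason problem, and its solution is well known. Gleason \cite{Gl} treated countably additive measures on the projections of a separable Hilbert space of dimension at least three. Christensen \cite{Ch} and Yeadon \cite{Y1,Y2} proved that, if $\cM$ has no direct summand of type I$_2$, then every measure with $m(\one)<\infty$ extends to a positive linear functional (see also \cite{M81} and the expositions \cite{Ham,Mae}). Bunce and Wright \cite{BW1,BW2} obtained the same conclusion for bounded vector measures. However, the most familiar measures, such as the dimension function of a semifinite infinite factor, take the value $\infty$. This paper is devoted to the following question.

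\begin{question}\label{Q1}
For which von Neumann algebras $\cM$ is every measure on $\cP(\cM)$ the restriction of a weight? What is the answer for semifinite measures, and for semifinite completely additive measures?
\end{question}

Lugovaya and Sherstnev \cite{LS80} described the semifinite completely additive measures on the projections of a Hilbert space in terms of positive sesquilinear forms. For further results in that setting, including finitely additive measures subject to regularity conditions, we refer to \cite{Dv,DJ}. The extension problem for other algebras was taken up in \cite{LS84} and by Matvejchuk \cite{M87,M03}; the last of these papers concerns $\sigma$-finite measures on semifinite algebras acting on separable Hilbert spaces. In the negative direction, Lugovaya and Sherstnev \cite{LS00} constructed a semifinite finitely additive measure, on an algebra with no summand of type I$_2$, which does not extend to a weight. Thus the literal analogue of the Christensen--Yeadon theorem is false. To the best of our knowledge, no extension theorem has been available for arbitrary finitely additive unbounded measures on an algebra of type II or III.

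We answer all three parts of Question \ref{Q1}. Let $\cM_{\rm I}$ denote the type I summand of $\cM$, which may be zero. Theorem \ref{th:class} asserts the following.
\begin{enumerate}[\rm (a)]
\item Every measure extends to a weight if and only if $\cM_{\rm I}$ is abelian.
\item Every semifinite measure extends to a weight if and only if $\cM_{\rm I}$ is the direct sum of an abelian algebra and finitely many factors, none of type I$_2$.
\item Every semifinite completely additive measure extends to a weight if and only if $\cM$ has no direct summand of type I$_2$.
\end{enumerate}
In particular, the obstruction found in \cite{LS00} occurs only in type I. On algebras of types II and III no hypothesis on the measure is needed, and on a factor not of type I$_2$ semifiniteness is enough.

To see where the difficulty lies, put $\cI_m=\{p\in\cP(\cM):m(p)<\infty\}$. Apart from the case of type I$_2$, the bounded theory gives a positive functional on $p\cM p$ for each $p\in\cI_m$. If $\cI_m$ were directed upwards, these functionals would combine at once into a weight. But $\cI_m$ need not be directed, even when $m$ comes from a normal weight. Indeed, it is not clear a priori that $\cI_m$ satisfies the most obvious necessary condition for the existence of an extension.

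\begin{question}\label{Q2}
Let $p_1,\dots,p_n\in\cI_m$, and let $q$ be a projection with $q\le\lambda(p_1+\dots+p_n)$ for some $\lambda>0$. Does $q$ belong to $\cI_m$?
\end{question}

Since $m$ is only finitely additive, one cannot approach either question by approximating projections from below. We work instead with the graphs of operators defined on a fixed projection $p\in\cI_m$. In Section \ref{s:ideals} we show that the operators whose graphs have finite measure form a module over $p\cM p$, and this answers Question \ref{Q2} affirmatively outside type I. The first step of that argument, a reduction to dimension three, follows ideas of Lugovaya and Sherstnev \cite{LS80} and Matvejchuk \cite{M03}. In Section \ref{s:glue} we show that the graphs are numerous enough to force compatible linear maps on the algebras $q\cM q$, $q\in\cI_m$, to come from a single linear map. This part is purely algebraic, so it applies to vector measures as well. The extension theorems are derived in Section \ref{s:main}, and Section \ref{s:typeI} deals with summands of type I.

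\section{Preliminaries}

In this section we fix notation and collect the facts about projections that will be needed. Throughout, $\cM$ is a von Neumann algebra on an arbitrary Hilbert space $\cH$. For the comparison theory of projections and the type decomposition, see \cite[Chapter 6]{KR}. Ideals of $\cM$ are not assumed to be closed.

\subsection{Projections and ranges}

For $x\in\cM$, let $l(x)$ be the projection onto $\overline{x\cH}$ and let $s(x)=l(x^*)$, so that $l(x)\sim s(x)$. For $p\in\cP(\cM)$, we write $p^\perp=\one-p$ and denote the central support of $p$ by $C_p$. For all projections $p,q$,
\begin{equation}\label{eq:kap}
p\vee q-p=l(p^\perp q)\precsim q,\qquad p-p\wedge q^\perp=l(pq)\precsim q .
\end{equation}
If $p$ is abelian and $C_p\le C_q$, then $p\precsim q$.

We say that $x$ is \emph{bounded below on} a projection $f$ if $x=xf$ and $x^*x\ge\delta f$ for some $\delta>0$. In this case we put $x^\dagger=(x^*x)^{-1}x^*$, the inverse being taken in $f\cM f$. Then
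$$x^\dagger x=f,\qquad xx^\dagger=l(x).$$
Douglas' factorisation lemma \cite{Do}, applied to a row of elements of $\cM$, gives
\begin{equation}\label{eq:douglas}
xx^*\le \sum_{j=1}^n y_jy_j^*\quad\Longrightarrow\quad x\in\sum_{j=1}^n y_j\cM .
\end{equation}

For $e\in\cP(\cM)$, let $\cJ_e=\spn(\cM e\cM)$ be the two-sided ideal generated by $e$.

\begin{lemma}\label{lem:cover}
If $x\in\cJ_e$, then each of $l(x)$ and $s(x)$ is a finite orthogonal sum $\sum_jv_jv_j^*$, where the $v_j\in\cM e$ are partial isometries.
\end{lemma}

\begin{proof}
Write $x=\sum_{j=1}^na_jeb_j$ with $a_j=l(x)a_j$. Put $q_0=0$ and $q_k=\bigvee_{j\le k}l(a_je)$. Then $q_n=l(x)$, and $q_k-q_{k-1}\precsim l(a_ke)\precsim e$ by \eqref{eq:kap}. For $s(x)$, consider $x^*$.
\end{proof}

\begin{lemma}\label{lem:halve}
Let $(f^{(n)})$ be an orthogonal family of projections with sum $f$. There are mutually orthogonal projections $f_0,f_1,f_2$, commuting with every $f^{(n)}$, such that $f=f_0+f_1+f_2$, $f_0$ is abelian and $f_1\sim f_2$.
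\end{lemma}

\begin{proof}
Take a maximal family of pairs $(a_i,b_i)$ of nonzero projections such that all these projections are mutually orthogonal, each lies under some $f^{(n)}$, and $a_i\sim b_i$. Put $f_1=\sum a_i$, $f_2=\sum b_i$ and $f_0=f-f_1-f_2$. By maximality, $f_0f^{(n)}$ does not contain two nonzero orthogonal equivalent projections, so it is abelian. For the same reason, the projections $f_0f^{(n)}$ have mutually orthogonal central supports. Hence their sum $f_0$ is abelian.
\end{proof}

\subsection{Thick projections}

We call a projection $p$ \emph{thick} if $p\cM p$ has no nonzero direct summand of type I$_1$ or I$_2$. Equivalently, whenever $z$ is a central projection and $zp\neq0$, the projection $zp$ contains three nonzero, mutually orthogonal, equivalent projections. If $\cM$ has no summand of type I, then all its projections are thick.

\begin{lemma}\label{lem:thick}
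Let $p$ be a thick projection.
\begin{enumerate}[\rm (i)]
\item There are mutually orthogonal equivalent projections $e_1,e_2,e_3\le p$ such that $p\in\cJ_{e_1}$.
\item If $a$ and $b$ are orthogonal abelian projections, then $p\wedge(a+b)^\perp$ has central support $C_p$.
\item If $p\precsim q$ and $C_q=C_p$, then $q$ is thick.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Sum a maximal orthogonal family of triples of nonzero equivalent subprojections of $p$. This gives $e_1\sim e_2\sim e_3$ such that $r=p-e_1-e_2-e_3$ contains no further triple. Thus $r\cM r$ has summands of types I$_1$ and I$_2$ only, and $r$ is a sum of two abelian projections. Since $pC_{e_1}^\perp\le r$ and $p$ is thick, we have $p\le C_{e_1}$. Both abelian projections are therefore subequivalent to $e_1$.

(ii) Put $g=p\wedge(a+b)^\perp$ and $z=C_p-C_g$. By \eqref{eq:kap}, $zp\le p-g\precsim a+b$. A sum of two abelian projections does not contain three nonzero orthogonal equivalent projections. Hence $zp=0$, and so $z=0$.

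(iii) This is immediate from the second form of the definition.
\end{proof}

\subsection{Orthogonal ideals}

\begin{definition}
A nonempty set $\cI\subset\cP(\cM)$ is an \emph{orthogonal ideal} if it contains all subprojections of its elements, and contains $p+q$ whenever $p,q\in\cI$ and $pq=0$. It is \emph{ample} if each of its elements is majorised by a thick projection from $\cI$.
\end{definition}

For every measure $m$, the set $\cI_m$ is an orthogonal ideal. If $\cM$ has no summand of type I, then every orthogonal ideal is ample. With an orthogonal ideal $\cI$ we associate the sets
$$\cR=\sum_{p\in\cI}p\cM,\qquad \fm=\spn\{xy^*:x,y\in\cR\},\qquad \fm_0=\bigcup_{p\in\cI}p\cM p .$$
Thus $\cR$ is the right ideal generated by $\cI$, and $\fm$ is a $*$-algebra containing $\fm_0$. In general $\fm_0$ is not a linear space.

\begin{lemma}\label{lem:cone}
The cone $\fm_+=\fm\cap\cM_+$ equals $\{h\in\cM_+:h^{1/2}\in\cR\}$. It is hereditary and spans $\fm$, and each of its elements is majorised by a multiple of a finite sum of projections from $\cI$.
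\end{lemma}

\begin{proof}
Let $0\le k\le h=\sum_j x_jy_j^*$ with $x_j,y_j\in\cR$. Then $k\le\frac12\sum_j(x_jx_j^*+y_jy_j^*)$, so $k^{1/2}\in\cR$ by \eqref{eq:douglas}. Conversely, $k^{1/2}\in\cR$ implies $k\in\fm$. This proves the description of $\fm_+$ and its heredity. The cone spans $\fm$ by polarisation. Finally, if $h^{1/2}=\sum_i p_ib_i$ with $p_i\in\cI$, then $h\le\|\sum_i b_i^*b_i\|\sum_ip_i$.
\end{proof}

\subsection{Bounded measures}

We use the solution of the bounded problem in the following form. Part (i) is due to Christensen and Yeadon \cite{Ch,Y1,Y2}, and part (ii) to Bunce and Wright \cite{BW1,BW2}.

\begin{theorem}\label{th:bounded}
Let $\cN$ be a von Neumann algebra with no direct summand of type {\rm I}$_2$.
\begin{enumerate}[\rm (i)]
\item Every measure $m$ on $\cP(\cN)$ with $m(\one)<\infty$ extends to a positive linear functional on $\cN$.
\item Every bounded map from $\cP(\cN)$ into a Banach space $V$ which is additive on orthogonal pairs extends to a bounded linear map $\cN\to V$.
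\end{enumerate}
\end{theorem}

By the spectral theorem, a bounded linear map on any von Neumann algebra is determined by its values on projections.

\section{Orthogonal ideals and one-sided ideals}\label{s:ideals}

Throughout this section, $\cI$ is an ample orthogonal ideal. Our aim is to show that the right ideal $\cR$ contains no projections other than those of $\cI$.

We begin by proving that $p\vee q\in\cI$ whenever $p,q\in\cI$ and $\|pq\|<1$. When $\cI=\cI_m$ for a completely additive $\sigma$-finite measure on a semifinite algebra acting on a separable space, this is contained in \cite[Theorem 2]{M03}. As there, we reduce the problem to dimension three. The next statement is a special case of the Lugovaya--Sherstnev lemma \cite{LS80} (see also \cite{Dv}, and compare the descent arguments in \cite{Bell,Gl}). We include a short proof.

\begin{lemma}\label{lem:R3}
Let $\mathcal F$ be a family of subspaces of $\mathbb R^3$ which is closed under taking subspaces and orthogonal sums. Let $t=2\sqrt k/(k-1)$, where $k\ge2$ is an integer. If $\mathcal F$ contains the plane $\mathbb R^2\times\{0\}$ and the line $\mathbb R(1,0,t)$, then $\mathbb R^3\in\mathcal F$.
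\end{lemma}

\begin{proof}
The plane spanned by $(1,0,t)$ and $(0,1,0)$ is also in $\mathcal F$. The normals of the two planes make the angle $\arctan t=2\arctan k^{-1/2}$. Hence, in suitable orthonormal coordinates, $\mathcal F$ contains the planes $n_\pm^\perp$, where $n_\pm=(\pm1,0,\sqrt k)$.

Let $n$ be either of the vectors $(0,\pm1,\sqrt{k-1})$. The nonzero vectors $n_+\times n$ and $n_-\times n$ span lines in $\mathcal F$, and their inner product is
$$(n_+\cdot n_-)(n\cdot n)-(n_+\cdot n)(n_-\cdot n)=(k-1)k-k(k-1)=0 .$$
Thus $n^\perp\in\mathcal F$, and we have the same configuration with $k-1$ in place of $k$. Repeating the step, we arrive at $k=1$. Then $n_-\in n_+^\perp$, and $\mathbb R^3=\mathbb Rn_-\oplus n_-^\perp\in\mathcal F$.
\end{proof}

\begin{lemma}\label{lem:spare}
Let $b\in\cM$, and suppose that $f=s(b)$ is orthogonal to $l(b)$. Assume that $l(b)$ and $l(f+b)$ belong to $\cI$, and that there is $g\in\cI$ which is equivalent to $f$ and orthogonal to $f+l(b)$. Then $f\in\cI$.
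\end{lemma}

\begin{proof}
Let $b=u|b|$ be the polar decomposition, and choose $v$ with $v^*v=f$ and $vv^*=g$. Take $t$ as in Lemma \ref{lem:R3}, with $k$ so large that $t\|b\|\le1$. Put $h=(f-t^2|b|^2)^{1/2}$ and
$$w_1=tb+vh,\qquad w_2=uh-tv|b|,\qquad w_3=f .$$
Then $w_i^*w_j=\delta_{ij}f$, so $(\lambda_{ij})\mapsto\sum\lambda_{ij}w_iw_j^*$ is a $*$-homomorphism $M_3(\mathbb C)\to\cM$. Let $\mathcal F$ consist of the subspaces of $\mathbb R^3$ whose projections are mapped into $\cI$. The plane $\mathbb R^2\times\{0\}$ is in $\mathcal F$, because $w_1w_1^*+w_2w_2^*\le l(b)+g$. The line $\mathbb R(1,0,t)$ is in $\mathcal F$, because $g$ is orthogonal to $l(f+b)$ and
$$l(w_1+tw_3)=l\bigl(t(f+b)+vh\bigr)\le l(f+b)+g .$$
By Lemma \ref{lem:R3}, $f\le\sum_i w_iw_i^*\in\cI$.
\end{proof}

\begin{proposition}\label{prop:join}
If $p,q\in\cI$ and $\|pq\|<1$, then $p\vee q\in\cI$.
\end{proposition}

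\begin{proof}
The operator $x=p^\perp q$ is bounded below on $q$. By \eqref{eq:kap}, we must show that $l(x)\in\cI$. Put $b=pqx^\dagger$ and $f=s(b)\le l(x)$. Then
\begin{equation}\label{eq:qx}
qx^\dagger=l(x)+b .
\end{equation}
Multiplying \eqref{eq:qx} on the right by $l(x)-f$, we see that $l(x)-f\le q$. So it suffices to prove that $f\in\cI$.

Apply Lemma \ref{lem:halve} to the spectral projections $f^{(n)}=\chi_{(2^n,2^{n+1}]}(|b|)$, $n\in\mathbb Z$, to obtain $f=f_0+f_1+f_2$. For each $j$ we have $s(bf_j)=f_j\le p^\perp$ and $l(bf_j)\le p$, while $l(f_j+bf_j)\le q$ by \eqref{eq:qx}. In view of Lemma \ref{lem:spare}, it remains to find $g_j\in\cI$ equivalent to $f_j$ and orthogonal to $f_j+l(bf_j)$.

Let $b=u|b|$. Define $\theta(0)=0$ and $\theta(\lambda)=2^n/\lambda$ for $\lambda\in(2^n,2^{n+1}]$, and put $b'=u\theta(|b|)$. Then $s(b')=f$ and $l(b')\le p$. The operator $b^*b'=\sum_n2^nf^{(n)}$ commutes with $f_1$ and $f_2$, so $(bf_1)^*(b'f_2)=0$. Hence we may take $g_1=l(b'f_2)\sim f_2\sim f_1$. In the same way, we may take $g_2=l(b'f_1)$.

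Finally, $f_0$ and $l(bf_0)$ are orthogonal equivalent abelian projections. Choose a thick $r\in\cI$ with $r\ge p$. By Lemma \ref{lem:thick}(ii), the projection $r\wedge(f_0+l(bf_0))^\perp$ has central support $C_r\ge C_{f_0}$. It therefore contains a projection $g_0\sim f_0$.
\end{proof}

For a fixed projection $p$ and for $a\in p^\perp\cM p$, let
$$\gamma(a)=l(p+a)$$
be the projection onto the graph of $a:p\cH\to p^\perp\cH$. The operator $p+a$ is bounded below on $p$, so $\gamma(a)\cM=(p+a)\cM$. Any projection splits into a part lying in a graph and a part making a positive angle with $p$.

\begin{lemma}\label{lem:split}
Let $p,q\in\cP(\cM)$. There are orthogonal projections $q_1,q_2$ with sum $q$, and an operator $a\in p^\perp q\cM p$, such that
$$p^\perp q_1=aq_1,\qquad q_1\le\gamma(a),\qquad \|\gamma(a)q_2\|\le\|pq_2\|<1 .$$
If $p,q\in\cI$, then $\gamma(a)$, $p\vee q_2$ and $\gamma(a)\vee q$ belong to $\cI$.
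\end{lemma}

\begin{proof}
Put $q_1=\chi_{(1/2,1]}(qpq)$ and $q_2=q-q_1$. Then $\|pq_2\|^2\le1/2$, and $x=pq_1$ is bounded below on $q_1$. Let $a=p^\perp q_1x^\dagger$. We have $aq_1=ax=p^\perp q_1$, that is, $(p+a)x=q_1$. The projection $p'=p-l(x)$ satisfies $q_1p'=x^*p'=0$ and $ap'=0$. Consequently
$$\gamma(a)=q_1+p',\qquad \gamma(a)q_2=p'q_2 .$$
The remaining assertions follow from these identities and Proposition \ref{prop:join}, since $\gamma(a)\vee q=\gamma(a)\vee q_2$.
\end{proof}

\begin{definition}
A \emph{frame} for $\cI$ consists of a nonzero projection $e$ and elements $u_1,u_2,u_3\in\cM$ such that $u_i^*u_j=\delta_{ij}e$ and $p:=\sum_iu_iu_i^*\in\cI$.
\end{definition}

Whenever a frame is given, the letters $e$, $u_i$ and $p$ have this meaning, graphs are taken over $p$, and we put $\cN=e\cM e$. Note that $p^\perp\cR\subset\cR$, because $p\in\cI$.

\begin{lemma}\label{lem:frames}
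Suppose that $\cI\ne\{0\}$. For every finite subset of $\cR$ there is a frame such that $\cJ_e$ contains this subset.
\end{lemma}

\begin{proof}
It suffices to consider nonzero projections $q_1,\dots,q_n\in\cI$. By the comparison theorem, there is a central projection $z$ with $zq_1\precsim zq_2$ and $z^\perp q_2\precsim z^\perp q_1$. Both $q_1$ and $q_2$ are then subequivalent to $zq_2+z^\perp q_1\in\cI$. By induction and ampleness, all the $q_i$ are subequivalent to one thick projection from $\cI$. Now apply Lemma \ref{lem:thick}(i).
\end{proof}

The following proposition takes the place of the limit arguments that are available for completely additive measures.

\begin{proposition}\label{prop:graphs}
For every frame and every $a\in p^\perp\cR p$, we have $\gamma(a)\in\cI$.
\end{proposition}

\begin{proof}
Let $S=\{a\in p^\perp\cM p:\gamma(a)\in\cI\}$, and note that $0\in S$. We claim that
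\begin{equation}\label{eq:mix}
a'':=ad+a'(p-d)\in S\qquad\text{for } a,a'\in S \text{ and } d=d^2\in p\cM p .
\end{equation}
Indeed, $p+a''$ is an isomorphism of $p\cH$ onto $\gamma(a'')\cH$. Hence
$$(p+a'')d\cH=(p+a)d\cH\quad\text{and}\quad(p+a'')(p-d)\cH=(p+a')(p-d)\cH$$
are closed complementary subspaces of $\gamma(a'')\cH$. The projections $r,r'$ onto them therefore satisfy $\|rr'\|<1$ and $r\vee r'=\gamma(a'')$. Since $r\le\gamma(a)$ and $r'\le\gamma(a')$, Proposition \ref{prop:join} gives \eqref{eq:mix}.

Identify $a\in p^\perp\cM p$ with the triple $(au_1,au_2,au_3)$, and put $S_i=Su_i$. Taking $d=u_iu_i^*$ in \eqref{eq:mix}, we find that $S=S_1\times S_2\times S_3$. Next, let $i\ne j$ and $c\in\cN$, and take the idempotent $d=u_iu_i^*+u_icu_j^*$. If $a'u_i=0$, then $a''u_j=au_ic+a'u_j$. Thus
$$S_ic+S_j\subset S_j\qquad(i\neq j,\ c\in\cN).$$
It follows that $S_1=S_2=S_3$ and that this set is a right $\cN$-module. Since $p\cM p=\sum_{i,j}u_i\cN u_j^*$, we conclude that $S$ is a right $p\cM p$-module.

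Now let $q\in\cI$, and take $q_1,q_2,a$ from Lemma \ref{lem:split}. Then $a\in S$, so
$$p^\perp q_1\cM p=aq_1\cM p\subset a\,p\cM p\subset S .$$
Every element of $p^\perp q_2\cM p$ has its graph under $p\vee q_2\in\cI$, so it also lies in $S$. As $S$ is a linear space, $p^\perp\cR p\subset S$.
\end{proof}

We can now answer Question \ref{Q2}.

\begin{theorem}\label{th:ideal}
Let $\cI$ be an ample orthogonal ideal. Then $\cP(\cM)\cap\cR=\cI$. In particular, a projection majorised by a multiple of a finite sum of elements of $\cI$ belongs to $\cI$.
\end{theorem}

\begin{proof}
Let $q\in\cR$ be a nonzero projection. Choose a frame with $q\in\cJ_e$, and take $q_1,q_2,a$ from Lemma \ref{lem:split}. Since $a\in p^\perp\cR p$, Proposition \ref{prop:graphs} gives $q_1\le\gamma(a)\in\cI$.

The operator $p^\perp q_2$ is bounded below on $q_2$. Hence $f=p\vee q_2-p$ belongs to $p^\perp q_2\cM\subset p^\perp\cR\cap\cJ_e$. By Lemma \ref{lem:cover}, $f$ is a finite orthogonal sum of projections $vv^*$, where each $v$ is a partial isometry in $f\cM e\subset p^\perp\cR e$. For such a $v$, the operator
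$$w=2^{-1/2}(u_1v^*v+v)=2^{-1/2}(p+vu_1^*)u_1v^*v$$
is a partial isometry with $ww^*\le\gamma(vu_1^*)\in\cI$ and $\|pww^*\|\le2^{-1/2}$. By Proposition \ref{prop:join}, $vv^*\le p\vee ww^*\in\cI$. Thus $f\in\cI$ and $q_2\le p+f\in\cI$, whence $q=q_1+q_2\in\cI$.

The last assertion follows from \eqref{eq:douglas}.
\end{proof}

\begin{corollary}
Let $\cM$ have no direct summand of type {\rm I}. Then $\cI\mapsto\cR$ is a bijection from the set of orthogonal ideals onto the set of right ideals generated by projections. Every orthogonal ideal not containing $\one$ is annihilated by a pure state.
\end{corollary}

\begin{proof}
The projections of any right ideal form an orthogonal ideal, so the first assertion follows from Theorem \ref{th:ideal}. If $\one\notin\cI$, then $\cR$ lies in a maximal right ideal. The latter has the form $\{x:\omega(xx^*)=0\}$ for a pure state $\omega$ (see \cite[Section 10.2]{KR}).
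\end{proof}

\section{Gluing linear maps on reduced algebras}\label{s:glue}

In this section we show that a map on $\fm_0$ which is linear on each algebra $q\cM q$, $q\in\cI$, extends linearly to $\fm$, and that the extension preserves positivity. We start with a lemma from linear algebra. If $E$ and $F$ are complex vector spaces, a \emph{graph} in $E\oplus F$ means the graph of a linear map $E\to F$.

\begin{lemma}\label{lem:linalg}
Let $E,F,V$ be complex vector spaces.
\begin{enumerate}[\rm (i)]
\item Let $\dim E\ge2$. A $V$-valued map $G$ defined on the union of all graphs, and linear on each of them, extends to a linear map on $E\oplus F$. The same holds for conjugate-linear maps.
\item Let $\dim E=3$. A $V$-valued map $K$ defined on the union of the sets $\Gamma\times\Gamma$, where $\Gamma$ is a graph, and sesquilinear on each of them, has a unique sesquilinear extension to $(E\oplus F)\times(E\oplus F)$.
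\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $0\ne\xi\in E$ and $w\in F$, put $D_\xi(w)=G(\xi,w)-G(\xi,0)$. If $\xi$ and $\eta$ are linearly independent, then $(\xi,w)$ and $(\eta,w')$ lie in a common graph, so
$$D_\xi(w)+D_\eta(w')=D_{\xi+\eta}(w+w').$$
Setting $w'=0$, and then $w=0$, we get $D_\xi=D_{\xi+\eta}=D_\eta$. Since $\dim E\ge2$, the map $D=D_\xi$ does not depend on $\xi$. The displayed identity shows that $D$ is additive. It is homogeneous because $D_{\lambda\xi}(\lambda w)=\lambda D_\xi(w)$ for $\lambda\neq0$. The required extension is $(\xi,w)\mapsto G(\xi,0)+D(w)$. For conjugate-linear maps, replace $V$ by its conjugate space.

(ii) Let $y=(\eta,w)$ with $\eta\ne0$, and let $E'$ be a complement of $\mathbb C\eta$ in $E$. The graphs containing $y$ are exactly the spaces $\mathbb Cy\oplus\Gamma'$, where $\Gamma'$ is a graph in $E'\oplus F$. Applying (i) in $E'\oplus F$, we obtain a linear map $L_y$ on $E\oplus F=\mathbb Cy\oplus E'\oplus F$ which agrees with $K(\cdot,y)$ on every graph containing $y$. Put $L_0=0$.

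Let $y,y'$ lie in a common graph and let $\lambda\in\mathbb C$. If the $E$-component of $x$ is outside the span of the $E$-components of $y$ and $y'$, then $x,y,y'$ lie in a common graph, and so
$$L_{\lambda y+y'}(x)=\bar\lambda L_y(x)+L_{y'}(x).$$
Since $\dim E=3$, such vectors $x$ span $E\oplus F$. Thus $y\mapsto L_y$ is conjugate-linear on each graph. By (i), it extends to a conjugate-linear map from $E\oplus F$ into the space of linear maps $E\oplus F\to V$. This proves existence.

For uniqueness, let a sesquilinear map vanish on every $\Gamma\times\Gamma$. Then it vanishes on all pairs whose $E$-components are linearly independent. Taking linear spans in the first variable and then in the second, we see that it is zero.
\end{proof}

For the rest of this section, $\cI\neq\{0\}$ is an ample orthogonal ideal, $V$ is a complex vector space, and $T_0:\fm_0\to V$ is a map whose restriction to $q\cM q$ is linear for every $q\in\cI$. Given a frame, put
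$$\fm_e=\spn\{xy^*:x,y\in\cR e\}.$$
If $q\in\cI\cap\cJ_e$, then Lemma \ref{lem:cover} shows that
\begin{equation}\label{eq:corner}
q\cM q=\spn\{xy^*:x,y\in q\cM e\}\subset\fm_e .
\end{equation}

\begin{proposition}\label{prop:local}
For every frame there is a unique linear map $T_e:\fm_e\to V$ which agrees with $T_0$ on $q\cM q$ for all $q\in\cI\cap\cJ_e$.
\end{proposition}

\begin{proof}
Put
$$E=\spn\{u_1,u_2,u_3\},\qquad F=p^\perp\cR e,\qquad W=E\oplus F\subset\cR e .$$
Then $F$ is a right $\cN$-module and
\begin{equation}\label{eq:Re}
\cR e=u_1\cN\oplus u_2\cN\oplus u_3\cN\oplus F .
\end{equation}
The graphs in $W$ are exactly the spaces $(p+a)E$ with $a\in p^\perp\cR p$. Indeed, the linear map $u_i\mapsto w_i$ corresponds to $a=\sum_iw_iu_i^*$.

\emph{Step 1: sesquilinear maps on $W$.} Let $c\in\cN$. If $x,y\in(p+a)E$, then $xcy^*\in\gamma(a)\cM\gamma(a)$, and $\gamma(a)\in\cI$ by Proposition \ref{prop:graphs}. By Lemma \ref{lem:linalg}(ii), there is a unique sesquilinear map $K_c$ on $W\times W$ such that
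$$K_c(x,y)=T_0(xcy^*)\quad\text{whenever $x$ and $y$ lie in a common graph.}$$
By uniqueness, $K_c$ depends linearly on $c$.

Let $w,w'\in F$, let $\{i,j,k\}=\{1,2,3\}$, and put $y=u_k+w'$. Consider the identity
\begin{equation}\label{eq:exchange}
u_iy^*+(u_j+w)cy^*=(u_i+wc)y^*+u_jcy^* .
\end{equation}
Each of the triples $(u_i,\,u_j+w,\,y)$ and $(u_i+wc,\,u_j,\,y)$ spans a graph. Hence $T_0$ may be applied term by term on each side of \eqref{eq:exchange}, which gives
$$K_e(u_i,y)+K_c(u_j+w,y)=K_e(u_i+wc,y)+K_c(u_j,y).$$
That is, $K_c(w,y)=K_e(wc,y)$. The adjoint of \eqref{eq:exchange} similarly gives $K_{c^*}(y,w)=K_e(y,wc)$. The vectors $y$ of the form considered span $W$. Consequently, for all $b,c\in\cN$, $w\in F$ and $y\in W$,
\begin{equation}\label{eq:move}
K_{bc}(w,y)=K_c(wb,y),\qquad K_{cb^*}(y,w)=K_c(y,wb).
\end{equation}

\emph{Step 2: the definition of $T_e$.} By \eqref{eq:Re}, the multiplication map from the algebraic tensor product $W\otimes\cN$ to $\cR e$ is onto, and its kernel is spanned by the elements $w\otimes b-wb\otimes e$ with $w\in F$, $b\in\cN$. By \eqref{eq:move}, the sesquilinear map $(x\otimes b,y\otimes c)\mapsto K_{bc^*}(x,y)$ vanishes when either argument is in this kernel. So there is a sesquilinear map $B$ on $\cR e\times\cR e$ with
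\begin{equation}\label{eq:B}
B(xb,yc)=K_{bc^*}(x,y),\qquad x,y\in W,\ b,c\in\cN .
\end{equation}
In particular, $B(xd,y)=B(x,yd^*)$ for all $x,y\in\cR e$ and $d\in\cN$. Define
$$T_e\Bigl(\sum_{j=1}^nx_jy_j^*\Bigr)=\sum_{j=1}^nB(x_j,y_j),\qquad x_j,y_j\in\cR e .$$
To check that this is well defined, suppose that $\sum_jx_jy_j^*=0$. Let $(s_{ij})\in M_n(\cN)$ be the support projection of the matrix $(x_i^*x_j)$. Then $x_j=\sum_ix_is_{ij}$ and $\sum_jy_js_{ji}=0$. Therefore
$$\sum_jB(x_j,y_j)=\sum_{i,j}B(x_is_{ij},y_j)=\sum_iB\Bigl(x_i,\sum_jy_js_{ji}\Bigr)=0 .$$

\emph{Step 3: agreement with $T_0$.} Let $q\in\cI\cap\cJ_e$. By Lemma \ref{lem:split}, there is $a\in p^\perp\cR p$ such that $r=\gamma(a)\vee q\in\cI$. Put
$$E_r=(p+a)E,\qquad F_r=F\cap r\cM e,\qquad W_r=E_r\oplus F_r\subset W\cap r\cM e .$$
For $c\in\cN$, the map $(x,y)\mapsto T_0(xcy^*)$ is sesquilinear on the whole of $W_r\times W_r$, because $T_0$ is linear on $r\cM r$. The graph of any linear map $E_r\to F_r$ is also a graph in $E\oplus F$. The uniqueness statement of Lemma \ref{lem:linalg}(ii), applied to $E_r\oplus F_r$, now yields
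$$K_c(x,y)=T_0(xcy^*),\qquad x,y\in W_r .$$
Every $x\in r\cM e$ is the sum of $(p+a)x\in\spn(E_r\cN)$ and $x-(p+a)x\in F_r$. Thus $W_r\cN$ spans $r\cM e$, and \eqref{eq:B} shows that $B(x,y)=T_0(xy^*)$ for all $x,y\in r\cM e$. Since $q\le r$, it follows from \eqref{eq:corner} that $T_e=T_0$ on $q\cM q$.

\emph{Step 4: uniqueness.} Let $T'$ be another map with the stated properties. For $a\in p^\perp\cR p$ we have $\gamma(a)\in\cI\cap\cJ_e$, since $\gamma(a)\sim p$. Hence $T'(xcy^*)=K_c(x,y)$ whenever $x,y$ lie in a common graph, and so for all $x,y\in W$. The elements $xcy^*$ with $x,y\in W$ and $c\in\cN$ span $\fm_e$. Therefore $T'=T_e$.
\end{proof}

\begin{theorem}\label{th:glue}
Let $\cI$ be an ample orthogonal ideal and let $V$ be a complex vector space. Every map $T_0:\fm_0\to V$ which is linear on $q\cM q$ for all $q\in\cI$ has a unique linear extension $T:\fm\to V$. If $V=\mathbb C$ and $T_0$ is positive on each $q\cM q$, then $T(h)\ge0$ for all $h\in\fm_+$.
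\end{theorem}

\begin{proof}
We may assume that $\cI\ne\{0\}$. For any frame, $\cJ_e$ is generated by the projection $u_1u_1^*\in\cI$. By Lemma \ref{lem:frames}, the ideals $\cJ_e$ arising from frames are therefore directed upwards, and their union contains $\cR$. If $x,y\in\cR$ and $x\in\cJ_e$, write $s(x)=\sum_jv_jv_j^*$ as in Lemma \ref{lem:cover}. Then
\begin{equation}\label{eq:cut}
xy^*=\sum_j(xv_j)(yv_j)^*\in\fm_e .
\end{equation}
This shows that $\fm$ is the union of the spaces $\fm_e$, and that $\fm_e\subset\fm_{e'}$ when $\cJ_e\subset\cJ_{e'}$. In the latter case $T_{e'}$ extends $T_e$, by the uniqueness in Proposition \ref{prop:local}. The maps $T_e$ thus define a linear extension $T$ of $T_0$, and any linear extension agrees with $T_e$ on $\fm_e$.

Now suppose that $V=\mathbb C$ and that $T_0$ is positive. By uniqueness, $T(h^*)=\overline{T(h)}$ for $h\in\fm$, so $Q(x)=T(xx^*)$ is real for $x\in\cR$. By Lemma \ref{lem:cone} and \eqref{eq:cut}, it suffices to fix a frame and prove that
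$$Q(y+w)\ge0,\qquad y\in p\cM e,\ w\in p^\perp\cR e .$$
Fix $w$. We first observe that, for every projection $f\le e$,
\begin{equation}\label{eq:pos}
Q\bigl((y+w)f\bigr)\ge0\quad\text{if $yf$ is bounded below on $f$.}
\end{equation}
Indeed, $a=wf(yf)^\dagger$ belongs to $p^\perp\cR p$, and $(y+w)f=(p+a)yf\in\gamma(a)\cM$. So \eqref{eq:pos} follows from Proposition \ref{prop:graphs} and the positivity of $T_0$.

Next, write
$$Q(y+w)=T_0(yy^*)+\ell(y)+Q(w),\qquad \ell(y)=T(yw^*+wy^*).$$
The functional $T_0$ is bounded on $p\cM p$. By \eqref{eq:pos} with $f=e$, the real-linear functional $\ell$ is bounded from below on the ball $\{y\in p\cM e:\|y-u_1\|\le1/2\}$. Hence $\ell$ is bounded, and $y\mapsto Q(y+w)$ is norm continuous on $p\cM e$.

Finally, given $y\in p\cM e$ and $\varepsilon>0$, put $f=\chi_{(\varepsilon,\infty)}(|y|)$ and $y_\varepsilon=yf+\varepsilon u_1(e-f)$. Then $\|y-y_\varepsilon\|\le2\varepsilon$, and \eqref{eq:pos} gives
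$$Q(y_\varepsilon+w)=Q\bigl((y_\varepsilon+w)f\bigr)+Q\bigl((y_\varepsilon+w)(e-f)\bigr)\ge0 .$$
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\section{An unbounded Mackey--Gleason theorem}\label{s:main}

We now combine the two preceding sections with the bounded theory. The result extends the Christensen--Yeadon theorem to measures with infinite values.

\begin{theorem}\label{th:main}
Let $m$ be a measure on $\cP(\cM)$ such that $\cI_m$ is ample. Then there is a weight $\varphi$ on $\cM$ with
$$\varphi(p)=m(p),\qquad p\in\cP(\cM).$$
All such weights coincide on the hereditary cone $\fm_+$ generated by $\cI_m$, and exactly one of them is infinite on $\cM_+\setminus\fm_+$.
\end{theorem}

\begin{proof}
Let $p\in\cI_m$, and choose a thick $r\in\cI_m$ with $r\ge p$. Theorem \ref{th:bounded}(i), applied to $r\cM r$, gives by restriction a positive functional $\varphi_p$ on $p\cM p$ which agrees with $m$ on projections. For $p,q\in\cI_m$, the functionals $\varphi_p$ and $\varphi_q$ agree on the projections of
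$$p\cM p\cap q\cM q=(p\wedge q)\cM(p\wedge q),$$
and hence on this whole algebra. They therefore define a map $T_0:\fm_0\to\mathbb C$. Let $T$ be its positive linear extension from Theorem \ref{th:glue}, and put
$$\varphi(h)=\begin{cases}T(h),&h\in\fm_+,\\ \infty,&h\in\cM_+\setminus\fm_+ .\end{cases}$$
Since $\fm_+$ is a hereditary cone, $\varphi$ is a weight, and it agrees with $m$ on $\cI_m$. If $m(p)=\infty$, then $p\notin\cR$ by Theorem \ref{th:ideal}. So $p\notin\fm_+$ by Lemma \ref{lem:cone}, and $\varphi(p)=\infty$.

Let $\psi$ be any weight extending $m$. By Lemma \ref{lem:cone}, $\psi$ is finite on $\fm_+$ and defines a linear functional on $\fm$. On each $p\cM p$, $p\in\cI_m$, this functional is positive and agrees with $m$ on projections, so it equals $\varphi_p$. By the uniqueness in Theorem \ref{th:glue}, $\psi=\varphi$ on $\fm_+$.
\end{proof}

\begin{corollary}\label{cor:continuous}
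If $\cM$ has no direct summand of type {\rm I}, then every measure $m:\cP(\cM)\to[0,\infty]$ is the restriction of a weight.
\end{corollary}

Our method also gives an unbounded version of the Bunce--Wright theorem. Measures defined on ideals of projections go back to Sherstnev \cite{Sh}, and unbounded orthogonal Hilbert-space-valued measures on semifinite algebras were studied in \cite{LS97}.

\begin{corollary}
Let $\cI$ be an ample orthogonal ideal and let $V$ be a complex Banach space. Suppose that $\mu:\cI\to V$ is additive on orthogonal pairs and that $\sup_{q\le p}\|\mu(q)\|<\infty$ for each $p\in\cI$. Then $\mu$ has a unique linear extension to $\fm$ which is bounded on every $p\cM p$, $p\in\cI$.
\end{corollary}

\begin{proof}
Construct $T_0$ as in the proof of Theorem \ref{th:main}, using Theorem \ref{th:bounded}(ii), and apply Theorem \ref{th:glue}.
\end{proof}

\section{Algebras with a summand of type I}\label{s:typeI}

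In this section we complete the answer to Question \ref{Q1}. We first show how semifiniteness supplies the thick projections required in Theorem \ref{th:main}.

\begin{lemma}\label{lem:ample}
Let $m$ be a measure on $\cP(\cM)$.
\begin{enumerate}[\rm (i)]
\item If $\cI_m$ contains a thick projection with central support $\one$, then $\cI_m$ is ample.
\item Suppose that $m$ is semifinite and that $\cM$ has no summand of type {\rm I}$_1$ or {\rm I}$_2$. Then every nonzero central projection $z$ majorises a nonzero thick projection from $\cI_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $r$ be the given thick projection and let $p\in\cI_m$. Then $q=p+r\wedge p^\perp$ belongs to $\cI_m$, and $r\precsim q$ by \eqref{eq:kap}. By Lemma \ref{lem:thick}(iii), $q$ is thick.

(ii) Choose $p_\alpha\in\cI_m$ with $p_\alpha\uparrow z$. If the assertion fails, then each $p_\alpha\cM p_\alpha$ has summands of types I$_1$ and I$_2$ only. These algebras satisfy the identity $[[x,y]^2,w]=0$, since the square of a $2\times2$ matrix of trace zero is scalar. For $x\in z\cM$, the bounded net $p_\alpha xp_\alpha$ converges strongly to $x$, so the identity holds in $z\cM$. But $z\cM$ contains a copy of $M_3(\mathbb C)$, where the identity fails.
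\end{proof}

The necessity of our conditions comes from two examples. The first is the familiar failure of Gleason's theorem in dimension two.

\begin{example}\label{ex:I2}
Suppose that $\cM$ has a nonzero summand $M_2(\mathcal A)$ with $\mathcal A$ abelian, and let $\rho$ be a normal state on $\mathcal A$. If $(p_{ij})$ is the component of $p\in\cP(\cM)$ in this summand, put
$$m(p)=\rho\bigl(p_{11}+p_{22}+(p_{11}-p_{22})^3\bigr).$$
Evaluation at the characters of $\mathcal A$ shows that $m$ is additive and that $0\le m(p)\le2\rho(p_{11}+p_{22})$. Hence $m$ is finite and completely additive. The three projections
$$\begin{pmatrix}3/4&\pm\sqrt3/4\\ \pm\sqrt3/4&1/4\end{pmatrix},\qquad\begin{pmatrix}0&0\\0&1\end{pmatrix}$$
add up to $3/2$ times the unit of $M_2(\mathcal A)$. Their measures add up to $9/4$, whereas the unit has measure $2$. So $m$ does not extend to a weight.
\end{example}

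The existence of non-extendable semifinite measures outside type I$_2$ is due to Lugovaya and Sherstnev \cite{LS00}. The next example covers all the algebras that we need.

\begin{example}\label{ex:I}
Let $z_0\ne0$ be a central projection such that $z_0\cM$ is of type I and has no abelian summand. Choose $2\times2$ matrix units $(e_{ij})$ such that $e_{11}$ is abelian and has central support $z_0$. Put $a=e_{11}$ and $b=\frac12\sum_{i,j}e_{ij}$. Fix a character $\omega$ of the centre of $\cM$ with $\omega(z_0)=1$. Let $\cI$ be the set of projections $p$ such that
$$zp\le a\quad\text{or}\quad zp\le b\qquad\text{for some central projection $z$ with }\omega(z)=1 .$$

We claim that $\cI$ is an orthogonal ideal. It is clearly hereditary. Let $p,q\in\cI$ be orthogonal. We may use the same $z$ for both, and up to symmetry the only nontrivial case is $zp\le a$, $zq\le b$. Since $a$ and $b$ are abelian, $zp=z'a$ and $zq=z''b$ for some central projections $z',z''\le z_0$. Then $0=z'z''aba=\frac12z'z''a$, so $z'z''=0$. Thus $\omega$ vanishes on one of $z',z''$, say on $z'$. Now $z(\one-z')(p+q)\le b$, which proves the claim.

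Let $m=0$ on $\cI$ and $m=\infty$ elsewhere. This is a measure with $m(a)=m(b)=0$. Moreover $m(e_{22})=\infty$, because either of the inequalities $ze_{22}\le a$, $ze_{22}\le b$ forces $zz_0=0$. Since $e_{22}\le2a+4b$, no weight extends $m$.

Suppose in addition that the centre of $z_0\cM$ is infinite-dimensional. Write $z_0=\sum_{n\ge1}z_n$ with nonzero central projections $z_n$, and choose $\omega$ so that $\omega(z_n)=0$ for all $n\ge1$. The projections $z_0^\perp+z_1+\dots+z_n$ belong to $\cI$ and increase to $\one$. In this case, therefore, $m$ is semifinite.
\end{example}

\begin{theorem}\label{th:class}
Let $\cM$ be a von Neumann algebra with type {\rm I} summand $\cM_{\rm I}$.
\begin{enumerate}[\rm (a)]
\item Every measure on $\cP(\cM)$ extends to a weight if and only if $\cM_{\rm I}$ is abelian.
\item Every semifinite measure on $\cP(\cM)$ extends to a weight if and only if $\cM_{\rm I}$ is the direct sum of an abelian algebra and finitely many factors, none of type {\rm I}$_2$.
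\item Every semifinite completely additive measure on $\cP(\cM)$ extends to a weight if and only if $\cM$ has no direct summand of type {\rm I}$_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by Examples \ref{ex:I2} and \ref{ex:I}.

For sufficiency we make two observations. First, let $(z_\alpha)$ be orthogonal central projections with sum $\one$, and suppose that the restriction of $m$ to each $\cP(z_\alpha\cM)$ extends to a weight $\varphi_\alpha$. If the family is finite, or if $m$ is completely additive, then $h\mapsto\sum_\alpha\varphi_\alpha(z_\alpha h)$ is a weight extending $m$. Note that semifiniteness passes to direct summands.

Second, every measure on an abelian algebra extends to a weight. Indeed, in this case $\cI_m$ is directed, so $\fm_0$ is an ideal whose projections are exactly those of $\cI_m$. The functionals given by Theorem \ref{th:bounded}(i) define a positive functional on $\fm_0$, and we assign the value $\infty$ to all other positive elements.

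Part (a) now follows from Corollary \ref{cor:continuous}. For (b), it remains to consider a semifinite measure on a factor not of type I$_1$ or I$_2$. By Lemma \ref{lem:ample}, $\cI_m$ is ample, and Theorem \ref{th:main} applies.

For (c), we may assume that $\cM$ has no summand of type I$_1$ or I$_2$. Take a maximal family of nonzero thick projections from $\cI_m$ whose central supports $z_\alpha$ are mutually orthogonal. By Lemma \ref{lem:ample}(ii), $\sum_\alpha z_\alpha=\one$. By Lemma \ref{lem:ample}(i) and Theorem \ref{th:main}, the restriction of $m$ to each $\cP(z_\alpha\cM)$ extends to a weight. The first observation finishes the proof.
\end{proof}

\begin{remark}
In Theorem \ref{th:class}(c) one cannot require the weight to be normal. On $B(\ell_2)$, let $m(p)$ be the rank of $p$ if the range of $p$ is spanned by finitely many finitely supported sequences, and let $m(p)=\infty$ otherwise. This measure is semifinite and completely additive. It equals $1$ on a norm dense set of rank one projections, and it equals $\infty$ on the remaining ones. Since normal weights are $\sigma$-weakly lower semicontinuous \cite{Haa}, no normal weight extends $m$.
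\end{remark}

\end{document}
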